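\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\DeclareMathOperator{\ord}{ord}
\newcommand{\kk}{{\sf k}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\tC}{\widetilde{\mathcal C}}

\title{Equations of the Jordan type loci\\ in the box of a stable partition}
\author{Claude}
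\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a partition whose $k$ parts differ pairwise by at least two. The partitions having $Q$ as generic commuting Jordan type fill a $k$-dimensional box. Iarrobino, Khatami, Van Steirteghem and Zhao proved this for $k=2$, and Irving, Ko\v{s}ir and Mastnak for all $k$. The former authors conjectured with Boij that the locus of each entry of the box, inside the nilpotent commutator of a matrix of type $Q$, is a complete intersection defined by explicit irreducible equations of degree at most $k$. This was known for $k\le 2$.

We prove the conjecture for every $k$ and every infinite field. The equations are coefficients of principal minors of a $k\times k$ matrix of polynomials. We also prove that the loci are normal, determine all inclusions among them, and show that their singularities need not be rational. The argument contains a new, short proof of the Box Theorem.
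\end{abstract}

\tableofcontents

\section{Introduction.}
Throughout, $\kk$ is an infinite field of arbitrary characteristic. Given a partition $P$ of $n$, write $\ell(P)$ for its number of parts and $J_P$ for the nilpotent Jordan matrix with block sizes $P$. The centralizer of a nilpotent matrix $B$ is denoted by $\cC_B$, and the set of its nilpotent elements by $\cN_B$. The variety $\cN_{J_P}$ is irreducible \cite{Bas}, so its general element has a well defined Jordan type $\fQ(P)$. A partition is \emph{stable} if its parts differ pairwise by at least two. T.~Ko\v{s}ir and P.~Oblak showed in \cite{KO} that $\fQ(P)$ is stable; see \cite{IKM} for arbitrary characteristic, and \cite{Ko} for a recent survey.

Let $Q=(q_1>\dots>q_k)$ be stable, and put $r_j=q_j-q_{j+1}$ for $j<k$. The \emph{key} of $Q$ is $(s_1,\dots,s_k)=(r_1-1,\dots,r_{k-1}-1,q_k)$. We set
\[
\cI(Q)=\{I=(i_1,\dots,i_k)\mid 1\le i_j\le s_j\},\qquad |I|=i_1+\dots+i_k .
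\]
The Table Theorem of A.~Iarrobino, L.~Khatami, B.~Van Steirteghem and R.~Zhao \cite[Theorem 1.1]{IKVZ} says that, when $k=2$, the set $\fQ^{-1}(Q)$ can be indexed by $\cI(Q)$ so that the entry $P_I$ has $|I|$ parts. Their Box Conjecture, the same statement for all $k$, was proved by J.~Irving, T.~Ko\v{s}ir and M.~Mastnak \cite{IKM} by means of the Burge correspondence.

A geometric refinement was proposed, jointly with M.~Boij, in \cite[Remark 4.13]{IKVZ}. Put $B=J_Q$, and let the \emph{locus} $\fZ_P$ be the Zariski closure of the set of matrices of Jordan type $P$ in the affine space $\cN_B$. The conjecture is that $\fZ_{P_I}$ is a complete intersection of codimension $|I|-k$, defined by explicit irreducible equations of degree at most $k$. Boij, Iarrobino and Khatami proved it for $k=2$ in \cite[Theorem 1.3]{BIK}, and left the general case as a conjecture. We prove it for all $k$.

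To write the equations, put $\cO=\kk[[t]]$ and view $B$ as multiplication by $t$ on $V=\bigoplus_j\cO/(t^{q_j})$. An element of $\cC_B$ is given by a unique $k\times k$ matrix $M$, acting on column vectors, with polynomial entries
\begin{equation}\label{Meq}
M_{jl}=t^{\max\{0,\,q_j-q_l\}}f_{jl}(t),\qquad \deg f_{jl}<\min\{q_j,q_l\}.
\end{equation}
It is nilpotent exactly when every $f_{jj}(0)$ vanishes. Let $\Delta_{a,b}\in\kk[t]$ be the minor of $M$ on the rows and columns $a,a+1,\dots,b$. We write $\ord$ for the order in $t$, and $[t^m]$ for the coefficient of $t^m$.

\begin{definition}[Equations attached to $I$]\label{eqdef}
For $I\in\cI(Q)$ put $v_1=q_1$ and $v_j=r_{j-1}-i_{j-1}$ for $2\le j\le k$. For $1\le a\le b\le k$ define
\begin{align}
\nu_I(a,b)&=\min_{a-1\le c\le b}\ (v_a+\dots+v_c)+(i_{c+1}+\dots+i_b),\label{nueq}\\
\delta_I(a,b)&=\nu_I(a,b)-\nu_I(a+1,b)-\nu_I(a,b-1)+\nu_I(a+1,b-1),\label{deltaeq}
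\end{align}
where empty sums are zero and $\nu_I(a,b)=0$ for $a>b$. Let $\cE_I$ be the list of the coefficients
\[
[t^m]\Delta_{a,b},\qquad 1\le a\le b\le k,\qquad \nu_I(a,b)-\delta_I(a,b)\le m<\nu_I(a,b).
\]
Each is a form of degree $b-a+1\le k$, with integer coefficients, in the coefficients of the $f_{jl}$.
\end{definition}

\begin{theorem}\label{mainthm}
Let $Q$ be a stable partition with $k$ parts and let $B=J_Q$. There is a bijection $I\mapsto P_I$ from $\cI(Q)$ to $\fQ^{-1}(Q)$ such that $P_I$ has $|I|$ parts and the loci $\fZ_I=\fZ_{P_I}$ have the following properties.
\begin{enumerate}[i.]
\item $\fZ_I=\{M\in\cC_B\mid \ord\Delta_{a,b}\ge\nu_I(a,b)\text{ for all }a\le b\}$.
\item The list $\cE_I$ consists of the $k$ linear forms defining $\cN_B$ and of $|I|-k$ further forms. The latter restrict to irreducible forms on $\cN_B$ that generate the ideal of $\fZ_I$, and $\fZ_I$ is a complete intersection of codimension $|I|-k$ in $\cN_B$.
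\item $\fZ_I$ is geometrically irreducible and geometrically normal.
\item $\fZ_J\subseteq\fZ_I$ if and only if $\nu_J(a,b)\ge\nu_I(a,b)$ for all $a\le b$.
\end{enumerate}
\end{theorem}

\begin{remark}
The existence of a bijection with $\ell(P_I)=|I|$ is the Box Theorem of \cite{IKM}, and for $k=2$ it is the Table Theorem. Only our proof of that part is new. Our labels agree with those given by the Burge code (Proposition \ref{burgeprop}).

For $k=2$ the equations are those of \cite{BIK}, and we owe to that paper the idea of working with the matrix $M$, its row reduction and the order of its determinant. To our knowledge the equations for arbitrary $k$, the normality and the criterion (iv) have not appeared before.
\end{remark}

\begin{example}
Table \ref{852table} gives the equations for the box of $Q=(8,5,2)$ found in \cite[Example 4.14]{IKVZ}. There ${\sf a}_m,{\sf b}_m,{\sf c}_m,{\sf g}_m,{\sf h}_m$ are the coefficients of $t^m$ in $f_{11}$, $f_{22}$, $f_{33}$, $f_{12}f_{21}$, $f_{23}f_{32}$, and the equations are reduced modulo the linear ones. Note that $\fZ_{(2,2,1)}\not\subseteq\fZ_{(1,2,1)}$, so inclusion of loci is not given by the product order on the box.
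\end{example}

\begin{table}[ht]
\[
\begin{array}{|c|l|l|}
\hline
I&P_I&\text{equations of $\fZ_I$ in $\cN_B$}\\ \hline
(1,1,1)&(8,5,2)&\text{none}\\
(1,1,2)&(8,5,1^2)&{\sf c}_1\\
(1,2,1)&(8,4,2,1)&{\sf b}_1\\
(1,2,2)&(8,4,1^3)&{\sf b}_1,\quad {\sf a}_1{\sf b}_2{\sf c}_1-{\sf c}_1{\sf g}_0-{\sf a}_1{\sf h}_0\\ \hline
(2,1,1)&(7,4,2^2)&{\sf a}_1\\
(2,1,2)&(7,3^2,1^2)&{\sf a}_1,\quad {\sf c}_1\\
(2,2,1)&(7,4,2,1^2)&{\sf a}_1,\quad {\sf a}_2{\sf b}_1-{\sf g}_0\\
(2,2,2)&(7,4,1^4)&{\sf a}_1,\quad {\sf a}_2{\sf b}_1-{\sf g}_0,\quad {\sf c}_1({\sf a}_2{\sf b}_2+{\sf a}_3{\sf b}_1-{\sf g}_1)-{\sf a}_2{\sf h}_0\\ \hline
\end{array}
\]
\caption{The loci for $Q=(8,5,2)$.}\label{852table}
\end{table}

\subsubsection*{Overview.}
Section \ref{prelimsec} contains a codimension formula and the elementary facts we need about $\nu_I$ and about tridiagonal determinants. In Section \ref{boxsec} we attach to each $I$ a cell, by prescribing the orders of the pivots in Gaussian elimination. These cells yield the Box Theorem and parametrize dense subsets of the loci. The main difficulty is to show that $\cE_I$ defines nothing more than the closure of the cell. We do this in Section \ref{eqsec}, by proving that $\cE_I$ defines a normal cone; this can be tested on tridiagonal matrices. Section \ref{singsec} treats degrees and singularities.

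\section{Preliminaries and Background.}\label{prelimsec}
We take $\kk$ algebraically closed until the last step of the proof of Theorem \ref{mainthm}. The codimension of a set is the smallest codimension of its components.

\subsection{The codimension of a locus.}
If $P$ has $n_j$ parts equal to $j$, the quotient of $\cC_{J_P}$ by its radical is $\prod_j\mathrm{Mat}_{n_j}(\kk)$ (see \cite[Lemma 2.3]{Bas}, \cite[Proposition 2.9]{IKVZ}). Thus $\cN_{J_P}$ is the product of an affine space with the nilpotent cones of the $\mathrm{Mat}_{n_j}(\kk)$. It is irreducible, of codimension $\sum n_j=\ell(P)$ in $\cC_{J_P}$.

For partitions $P,Q$ of $n$, let $W_P^Q$ be the locally closed set of matrices of Jordan type $P$ in $\cN_{J_Q}$. The following double count is of a kind familiar from the study of the nilpotent commuting variety \cite{Bar,Bas,Prem}.

\begin{lemma}\label{codimlem}
If $W_P^Q$ is nonempty, its codimension in $\cC_{J_Q}$ is at least $\ell(P)$. Equality holds if and only if $\fQ(P)=Q$, and in that case $W_P^Q$ is irreducible.
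\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of $g\in GL_n$ such that $g^{-1}J_Pg$ commutes with $J_Q$. There are surjections
\[
\Gamma\to W_P^Q,\quad g\mapsto g^{-1}J_Pg,\qquad\qquad \Gamma\to W_Q^P,\quad g\mapsto gJ_Qg^{-1},
\]
whose fibers are cosets of the unit groups of $\cC_{J_P}$ and of $\cC_{J_Q}$, respectively. So the codimension of $W_P^Q$ in $\cC_{J_Q}$ equals that of $W_Q^P$ in $\cC_{J_P}$. The latter is at least $\ell(P)$, with equality exactly when $W_Q^P$ is dense in $\cN_{J_P}$, that is, when $\fQ(P)=Q$.

In that case $W_Q^P$ is irreducible. The map $\Gamma\to W^P_Q$ has irreducible fibers, and it is open, being the restriction of an orbit map to a full preimage. Hence $\Gamma$ is irreducible, and so is $W_P^Q$.
\end{proof}

\subsection{The invariants $\nu$ and $\delta$.}
Fix a stable $Q$ and $I\in\cI(Q)$, and drop the subscript from $\nu_I$ and $\delta_I$. All $v_j$ are positive, and $i_j+v_{j+1}=r_j$. Define
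\[
h_0=0,\qquad h_j=h_{j-1}-v_j+i_j\quad(1\le j\le k).
\]
These are the heights of the peaks of a path that goes down $v_1$ steps, up $i_1$ steps, down $v_2$ steps, and so on. Since $|I|\le\sum s_j=q_1-k+1$, we have $h_j\le0$ for all $j$.

\begin{lemma}\label{nulem}
\begin{enumerate}[(a)]
\item For $b\ge a-1$ we have $\nu(a,b)=i_a+\dots+i_b+h_{a-1}-\max\{h_{a-1},\dots,h_b\}$. In particular $\nu(1,b)=i_1+\dots+i_b$.
\item We have $\delta(a,a)=\nu(a,a)=\min\{v_a,i_a\}\ge1$. If $a<b$ and $h_c$ is largest among $h_a,\dots,h_{b-1}$, with $a\le c<b$, then
\[
\delta(a,b)=\max\bigl\{0,\ \min\{h_{a-1},h_b\}-h_c\bigr\}=\nu(a,b)-\nu(a,c)-\nu(c+1,b).
\]
\item $\sum_{a\le b}\delta(a,b)=|I|$. Thus $\cE_I$ has $|I|$ members, among them $f_{11}(0),\dots,f_{kk}(0)$.
\item If $\delta(a,b)>0$ and $a\le l\le b$, then $\nu(a,l-1)=i_a+\dots+i_{l-1}$ and $\nu(l+1,b)=v_{l+1}+\dots+v_b$.
\end{enumerate}
\end{lemma}
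\begin{proof}
The term with index $c$ in \eqref{nueq} equals $i_a+\dots+i_b+h_{a-1}-h_c$, which gives (a). The case $a=b$ of (b) is immediate. For $a<b$, substituting (a) shows that both \eqref{deltaeq} and $\nu(a,b)-\nu(a,c)-\nu(c+1,b)$ equal
\[
\max\{h_{a-1},h_c\}+\max\{h_c,h_b\}-\max\{h_{a-1},h_c,h_b\}-h_c ,
\]
and this is the middle expression in (b). The sum in (c) telescopes to $\nu(1,k)$. In the situation of (d), both $h_{a-1}$ and $h_b$ exceed each of $h_a,\dots,h_{b-1}$ by (b), and we apply (a).
\end{proof}

\subsection{Tridiagonal determinants.}
Let $M$ be a tridiagonal $k\times k$ matrix over $\cO$. Its principal minors depend only on $x_j=M_{jj}$ and $p_j=M_{j,j+1}M_{j+1,j}$. With the convention $\Delta_{a,a-1}=1$, we have the classical identities
\begin{align}
\Delta_{a,b}&=\Delta_{a,c}\Delta_{c+1,b}-p_c\,\Delta_{a,c-1}\Delta_{c+2,b}&&(a\le c<b),\label{spliteq}\\
\partial\Delta_{a,b}/\partial x_l&=\Delta_{a,l-1}\Delta_{l+1,b}&&(a\le l\le b),\label{dereq}\\
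p_a\cdots p_{b-1}&=\Delta_{a,b-1}\Delta_{a+1,b}-\Delta_{a,b}\Delta_{a+1,b-1}&&(a<b).\label{DJeq}
\end{align}
The first two come from Laplace expansion, and the third is the Desnanot--Jacobi identity.

The \emph{pivots} of $M$ are $d_j=x_j-\epsilon_j$, where $\epsilon_1=0$ and $\epsilon_j=p_{j-1}/d_{j-1}$. They are defined as long as the earlier ones are nonzero, and $\Delta_{1,j}=d_1\cdots d_j$. By \eqref{spliteq},
\[
\Delta_{a,b}-d_b\Delta_{a,b-1}=\epsilon_b(\Delta_{a,b-1}-d_{b-1}\Delta_{a,b-2})\qquad(a<b).
\]
So $\Delta_{a,b}-d_b\Delta_{a,b-1}=\epsilon_a\cdots\epsilon_b$, and by induction on $b$,
\begin{equation}\label{sumeq}
\Delta_{a,b}=\sum_{c=a-1}^b\epsilon_a\cdots\epsilon_c\,d_{c+1}\cdots d_b .
\end{equation}

\begin{lemma}\label{nocancellem}
Fix nonzero $p_1,\dots,p_{k-1}$. Let $(x_1,\dots,x_k)$ range over a set on which the pivots have constant finite orders, and on which their leading coefficients take every value in $(\kk^\times)^k$. Then at some point of this set, the order of every $\Delta_{a,b}$ is the least order of a term in \eqref{sumeq}.
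\end{lemma}
\begin{proof}
Let $\lambda_j$ be the leading coefficient of $d_j$. If the term with index $c$ is nonzero, its leading coefficient is a nonzero constant times $\lambda_{a-1}^{-1}\cdots\lambda_{c-1}^{-1}\lambda_{c+1}\cdots\lambda_b$. These Laurent monomials are distinct, so there is no cancellation for general $\lambda$.
\end{proof}

\section{The box.}\label{boxsec}
\subsection{Cells.}
It is convenient to allow longer polynomials. Fix an integer $N>q_1$, and let $\tC$ be the affine space of the matrices \eqref{Meq} with the degree condition replaced by $\deg f_{jl}<N$. It contains $\cC_B$ as a coordinate subspace. Truncation is a linear projection $\pi:\tC\to\cC_B$, and $\pi(M)$ is the endomorphism of $V$ induced by $M$.

\begin{definition}[Cell]
For $I\in\cI(Q)$ put
\[
U_I=\{M\in\tC\mid \ord\Delta_{1,j}=i_1+\dots+i_j\text{ for }1\le j\le k\}.
\]
\end{definition}

The cells are locally closed and pairwise disjoint. We describe them by Gaussian elimination. Put $M^{(1)}=M$, $d_c=M^{(c)}_{cc}$, and
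\begin{equation}\label{gausseq}
M^{(c+1)}_{jl}=M^{(c)}_{jl}-M^{(c)}_{jc}M^{(c)}_{cl}/d_c\qquad(j,l>c).
\end{equation}
Then $\Delta_{1,c}=d_1\cdots d_c$, so $U_I$ is defined by the conditions $\ord d_c=i_c$. For tridiagonal $M$ these $d_c$ are the pivots defined above.

\begin{lemma}\label{celllem}
\begin{enumerate}[(a)]
\item The off-diagonal entries of $M$ and the coefficients $[t^m]d_c$, for $i_c\le m<N$, are coordinates on $U_I$, subject only to $[t^{i_c}]d_c\ne0$. So $U_I$ is isomorphic, over the prime field, to the product of a torus and an affine space. It has codimension $|I|$ in $\tC$.
\item Each $M\in U_I$ factors as $M=LD^{-1}R$. Here $D=\mathrm{diag}(d_1,\dots,d_k)$, the matrix $L$ is lower triangular, $R$ is upper triangular, both have entries in $\cO$ and diagonal $D$, and $\ord R_{cl}\ge q_c-q_l$.
\item For $M\in U_I$, the endomorphism $\pi(M)$ is nilpotent and has corank $|I|$.
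\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\ord d_j=i_j$ for $j<c$. We claim that, for $j,l\ge c$, the difference $M^{(c)}_{jl}-M_{jl}$ depends only on the first $c-1$ rows and columns of $M$ and has order greater than $\max\{0,q_j-q_l\}$. This is trivial for $c=1$. If it holds for some $c<k$, and $\ord d_c=i_c$, then the term subtracted in \eqref{gausseq} has order at least
\[
q_c-q_l-i_c>q_{c+1}-q_l\ge\max\{0,q_j-q_l\}.
\]
The claim follows by induction.

In particular $d_c=M_{cc}+\phi_c$, where $\phi_c\in t\cO$ depends only on the off-diagonal entries and on $M_{11},\dots,M_{c-1,c-1}$. Its coefficients are regular functions of these, because the earlier pivots have fixed orders. Solving successively for $M_{11},\dots,M_{kk}$ gives (a). It also shows that $M_{cc}\in t\cO$, so $\pi(M)$ is nilpotent. For (b), take $L_{jc}=M^{(c)}_{jc}$ and $R_{cl}=M^{(c)}_{cl}$ for $j,l\ge c$.

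It remains to compute the corank. Put $T=\mathrm{diag}(t^{q_1},\dots,t^{q_k})$, so that $V=\cO^k/T\cO^k$. Since $q_c-q_j>i_c$ for $j>c$, the unitriangular matrices $G=T^{-1}LD^{-1}T$ and $G'=D^{-1}R$ have entries in $\cO$. We have $M=TG(T^{-1}D)G'$, and $i_c\le q_c$ for all $c$. Therefore
\[
M\cO^k=TG(T^{-1}D)\cO^k\supseteq TG\cO^k=T\cO^k.
\]
So the cokernel of $\pi(M)$ is $\cO^k/M\cO^k$, of dimension $\ord\det M=|I|$.
\end{proof}

\subsection{Filling and completeness of the box.}
As $U_I$ is irreducible, the Jordan type of $\pi(M)$ is constant on a dense open subset of $U_I$. We define $P_I$ to be this Jordan type.

\begin{theorem}\label{boxthm}
The map $I\mapsto P_I$ is a bijection from $\cI(Q)$ to $\fQ^{-1}(Q)$, and $\ell(P_I)=|I|$. Moreover $\pi^{-1}(\fZ_{P_I})=\overline{U_I}$.
\end{theorem}
\begin{proof}
Lemma \ref{celllem}(c) gives $\ell(P_I)=|I|$. The set $\pi^{-1}(W^Q_{P_I})$ contains a dense open subset of $U_I$, so $W^Q_{P_I}$ has codimension at most $\ell(P_I)$ in $\cC_B$. By Lemma \ref{codimlem}, we have $\fQ(P_I)=Q$, and $W^Q_{P_I}$ is irreducible of codimension $|I|$. Hence $\pi^{-1}(\fZ_{P_I})=\overline{U_I}$. Disjoint irreducible locally closed sets have different closures, so $I\mapsto P_I$ is injective.

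For surjectivity we use the count by diagonal hooks noted in \cite[Remark 4.12]{IKVZ}. A partition of $n$ with Frobenius symbol $(a_1,\dots,a_k\mid b_1,\dots,b_k)$ has diagonal hook lengths $a_j+b_j+1$, and these form a stable partition of $n$. The symbols with hook lengths $Q$ correspond bijectively to the points $(a_1-a_2,\dots,a_{k-1}-a_k,a_k+1)$ of $\cI(Q)$. So the sum of the cardinalities of the sets $\cI(Q)$, over all stable partitions $Q$ of $n$, is the number of partitions of $n$. The fibers of $\fQ$ are disjoint, so all the injections $\cI(Q)\to\fQ^{-1}(Q)$ are onto.
\end{proof}

The next statement identifies the entries $P_I$; it is not used in the proof of Theorem \ref{mainthm}. Let $\partial$ be Burge's operator on partitions \cite[\S2]{IKM}. The \emph{Burge code} of the empty partition is $\alpha$. That of a nonempty $P$ is obtained from the code of $\partial P$ by prefixing $\alpha$ if $\ell(\partial P)=\ell(P)$, and $\beta$ if $\ell(\partial P)=\ell(P)-1$. The code determines $P$. By \cite[Theorem 23]{IKM}, the restriction of $J_P$ to the image of a general element of $\cN_{J_P}$ has Jordan type $\partial P$. (There the element is general in a maximal nilpotent subalgebra, whose conjugates under the units of $\cC_{J_P}$ cover $\cN_{J_P}$.)

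\begin{proposition}\label{burgeprop}
The Burge code of $P_I$ is $\alpha^{q_k-i_k}\beta^{i_k}\alpha^{v_k}\beta^{i_{k-1}}\cdots\alpha^{v_2}\beta^{i_1}\alpha$.
\end{proposition}
\begin{proof}
We use induction on $q_1$, the case $Q=(1)$ being clear. The irreducibility of $\Gamma$ in Lemma \ref{codimlem} and the result just quoted show that a general element of $\fZ_I$ has Jordan type $\partial P_I$ on $tV$. The type $Q'$ of $B$ on $tV$ is obtained by lowering each part of $Q$ by one. On $tV$ the endomorphism $\pi(M)$ is again induced by $M$, with its last row and column deleted if $q_k=1$. Define $I'\in\cI(Q')$ as follows.
\begin{itemize}
\item If $i_k<q_k$, put $I'=I$. Then $U_{I'}=U_I$.
\item If $i_k=q_k\ge2$, put $I'=(i_1,\dots,i_{k-1},i_k-1)$. One passes between $U_I$ and $U_{I'}$ by changing $M_{kk}$ by a multiple of $t^{q_k-1}$, which has no effect on $tV$.
\item If $q_k=1$, put $I'=(i_1,\dots,i_{k-1})$. Deleting the last row and column maps $U_I$ onto $U_{I'}$.
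\end{itemize}
In each case $U_I$ and $U_{I'}$ induce the same set of endomorphisms of $tV$, so $\partial P_I$ is the entry $P_{I'}$ of the box of $Q'$. The number of parts is unchanged in the first case and drops by one in the others. This gives the stated code.
\end{proof}

For $k=2$ it follows from \cite{BIK2} that the $P_I$ are the entries of the table of \cite{IKVZ}, in the same positions.

\subsection{Orders of the minors on a cell.}
\begin{proposition}\label{minorprop}
Every $M\in U_I$ satisfies $\ord\Delta_{a,b}\ge\nu(a,b)$ for all $a\le b$. Some $M\in U_I$ satisfies all these inequalities with equality.
\end{proposition}
\begin{proof}
Write $[a,b]=\{a,\dots,b\}$. By Lemma \ref{celllem}(b) and the Cauchy--Binet formula,
\[
\Delta_{a,b}=\sum_S\det L_{[a,b],S}\,\det R_{S,[a,b]}\,\prod_{l\in S}d_l^{-1},
\]
where $S$ runs over the subsets of $[1,b]$ with $b-a+1$ elements. Fix $S$, and let $c$ be the largest element of $[a-1,b]$ not in $S$. Then $S=S'\cup[c+1,b]$, where $S'\subseteq[1,c-1]$ has $c-a+1$ elements. As $L$ and $R$ are triangular, the term of $S$ equals
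\[
\det L_{[a,c],S'}\,\det R_{S',[a,c]}\,\prod_{l\in S'}d_l^{-1}\cdot d_{c+1}\cdots d_b .
\]
Its order is therefore at least
\[
\sum_{l\in S'}(q_l-i_l)-(q_a+\dots+q_c)+(i_{c+1}+\dots+i_b).
\]
The sequence $q_l-i_l$ is decreasing, so the first sum is at least $\sum_{l=a-1}^{c-1}(q_l-i_l)$. Since $q_l-i_l-q_{l+1}=v_{l+1}$, the order is at least $v_a+\dots+v_c+i_{c+1}+\dots+i_b\ge\nu(a,b)$.

For the second statement, consider the tridiagonal matrices in $U_I$ with $M_{j,j+1}=t^{r_j}$ and $M_{j+1,j}=1$. They have $\ord d_j=i_j$, and $\ord\epsilon_j=v_j$ for $j\ge2$. By Lemma \ref{celllem}(a) we may apply Lemma \ref{nocancellem}. The least order of a term in \eqref{sumeq} is $\nu(a,b)$, by \eqref{nueq} if $a\ge 2$ and by Lemma \ref{nulem}(a) if $a=1$.
\end{proof}

\section{The equations of the loci.}\label{eqsec}
We now regard the members of $\cE_I$ as forms on $\tC$, given by the formula of Definition \ref{eqdef}.

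\subsection{The tridiagonal section.}
Let $\mathcal T\subseteq\tC$ be the subspace of tridiagonal matrices. Write $\mathcal T=\mathcal G\times\mathcal X$, where $\mathcal G$ records the off-diagonal entries and $\mathcal X$ the diagonal entries $x_1,\dots,x_k$. On $\mathcal T$ we have $p_j=t^{r_j}f_{j,j+1}f_{j+1,j}$. Let $Y\subseteq\mathcal T$ be the zero set of $\cE_I$. Call a point of $Y$ \emph{regular} if the Jacobian matrix of $\cE_I|_{\mathcal T}$ has rank $|I|$ there.

\begin{proposition}\label{tridiagprop}
The set $Y$ has pure codimension $|I|$ in $\mathcal T$, and its non-regular points have codimension at least two in $Y$.
\end{proposition}

The proof uses three lemmas.

\begin{lemma}\label{ineqlem}
Every point of $Y$ satisfies $\ord\Delta_{a,b}\ge\nu(a,b)$ for all $a\le b$. In particular $\ord x_j\ge1$ and $\ord\Delta_{1,k}\ge|I|$ on $Y$.
\end{lemma}
\begin{proof}
We use induction on $b-a$. For $a=b$ the inequality is imposed by $\cE_I$. For $a<b$ choose $c$ as in Lemma \ref{nulem}(b). From \eqref{nueq} we get
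\[
\nu(a,c)\le\nu(a,c-1)+i_c,\qquad \nu(c+1,b)\le v_{c+1}+\nu(c+2,b).
\]
Also $\ord p_c\ge r_c=i_c+v_{c+1}$. So by induction both terms on the right of \eqref{spliteq} have order at least
\[
\nu(a,c)+\nu(c+1,b)=\nu(a,b)-\delta(a,b).
\]
The next $\delta(a,b)$ coefficients of $\Delta_{a,b}$ belong to $\cE_I$.
\end{proof}

\begin{lemma}\label{fiberlem}
Fix $p_1,\dots,p_{k-1}\in\cO$, and regard the $\Delta_{a,b}$ as functions on $\mathcal X$.
\begin{enumerate}[(a)]
\item For $\xi\in\cO$ and $m\le N$, the condition $\ord\Delta_{1,k}(x_1+\xi,x_2,\dots,x_k)\ge m$ defines a subset of codimension at least $m$ in $\mathcal X$.
\item Suppose that $\rho_j=\ord p_j$ satisfies $2\le\rho_j\le N$ for all $j$, and that $m<N$. Let $Z\subseteq\mathcal X$ be closed and irreducible of codimension $m$, with $\ord x_j\ge1$ for all $j$ and $\ord\Delta_{1,k}\ge m$ on $Z$. Then a general point of $Z$ satisfies
\[
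\ord\Delta_{a,b-1}+\ord\Delta_{a+1,b}\le\rho_a+\dots+\rho_{b-1}\qquad\text{for all }a<b.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set is defined by $m$ polynomials whose forms of top degree are the first $m$ coefficients of $x_1\cdots x_k$. These forms define the union of the linear spaces $\{\ord x_j\ge m_j\text{ for all }j\}$ with $\sum m_j=m$, each of codimension $m$. Intersecting with the hyperplane at infinity shows that the zero set of the polynomials has no larger dimension than that of their top forms.

(b) By (a), we have $\ord\Delta_{1,k}=m$ on a dense open subset of $Z$. At a point of this subset, compute the pivots $d_1,d_2,\dots$ for as long as $\ord d_j<\rho_j$. Each pivot obtained lies in $t\cO$, and each is the corresponding $x_j$ plus a series determined by $x_1,\dots,x_{j-1}$. The point thus lies in one of finitely many sets of the following two kinds.

{\bf Case 1.} The orders $i'_j=\ord d_j$ are given for all $j$, with $1\le i_j'<\rho_j$ for $j<k$, $i'_k\ge1$ and $\sum i'_j=m$. As in Lemma \ref{celllem}(a), these conditions define an irreducible set of codimension $m$, on which the leading coefficients of the pivots are arbitrary nonzero scalars.

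{\bf Case 2.} For some $j<k$ the orders $i'_l=\ord d_l<\rho_l$ are given for $l<j$, while $\ord d_j\ge\rho_j$, $\ord x_{j+1}\ge1$ and $\ord\Delta_{1,k}=m$. We show that this set has codimension greater than $m$.

Put $\sigma=i'_1+\dots+i'_{j-1}+\rho_j$. The conditions on the pivots and on $x_{j+1}$ have codimension $\sigma+1$ in the space of $(x_1,\dots,x_{j+1})$. The series $\theta=d_jx_{j+1}-p_j$ has order exactly $\rho_j$, so $\Delta_{1,j+1}=d_1\cdots d_{j-1}\theta$ has order $\sigma$. If $j+1=k$, then $\sigma=m$ and we are done. Otherwise \eqref{spliteq} gives
\[
\Delta_{1,k}=\Delta_{1,j+1}\cdot\Delta_{j+2,k}(x_{j+2}+\xi,x_{j+3},\dots,x_k),\qquad \xi=-p_{j+1}d_j/\theta\in\cO .
\]
For fixed $x_1,\dots,x_{j+1}$, part (a) applied to the second factor confines the remaining variables to a set of codimension at least $m-\sigma$. The total codimension is at least $m+1$.

Consequently $Z$ is the closure of a set as in Case 1. Apply Lemma \ref{nocancellem}, and look at the term $d_a\cdots d_{b-1}$ of $\Delta_{a,b-1}$ and the term $\epsilon_{a+1}\cdots\epsilon_b$ of $\Delta_{a+1,b}$. At some point of $Z$ we get, for all $a<b$,
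\[
\ord\Delta_{a,b-1}\le\sum_{j=a}^{b-1}i'_j,\qquad \ord\Delta_{a+1,b}\le\sum_{j=a}^{b-1}(\rho_j-i'_j).
\]
These conditions are open, and adding them proves (b).
\end{proof}

\begin{lemma}\label{jaclem}
Let $M\in Y$. Suppose that, whenever $a<b$ and $\delta(a,b)>0$,
\begin{equation}\label{goodeq}
\ord\Delta_{a,b-1}=\nu(a,b-1)\quad\text{or}\quad\ord\Delta_{a+1,b}=\nu(a+1,b)
\end{equation}
holds at $M$. Then $M$ is regular.
\end{lemma}
\begin{proof}
We assign levels to the variables and to the equations so that a square submatrix of the Jacobian is triangular. Put $z_l=h_l-i_l=h_{l-1}-v_l$, the height of the $l$-th valley of the path. Give the variable $[t^e]x_l$ the \emph{level} $z_l+e$.

Let $a\le b$ with $\delta(a,b)>0$. Since $z_{l+1}-z_l=i_l-v_{l+1}$, Lemma \ref{nulem}(d) shows that
\[
\mu=\nu(a,l-1)+\nu(l+1,b)-z_l
\]
is independent of $l\in[a,b]$. Give the member $[t^m]\Delta_{a,b}$ of $\cE_I$ the level $y=m-\mu$. Taking $l=b$ gives $\mu=i_a+\dots+i_b-h_b$, so $\nu(a,b)-\mu=\min\{h_{a-1},h_b\}$ by Lemma \ref{nulem}(a). By Lemma \ref{nulem}(b), the levels of the equations coming from $\Delta_{a,b}$ satisfy
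\begin{equation}\label{leveleq}
h_a,\dots,h_{b-1}\ \le\ y\ <\ h_{a-1},\,h_b\qquad\text{and}\qquad y\ge z_a,\,z_b .
\end{equation}
Thus $a-1$ and $b$ are consecutive elements of the set $\{c\mid h_c>y\}$. It follows that distinct equations of the same level have disjoint intervals $[a,b]$. Also $0\le y-z_a<v_a<N$ and $0\le y-z_b<i_b<N$, so each of $x_a$ and $x_b$ has a coefficient of level $y$.

Consider an equation of level $y$ with interval $[a,b]$, and the coefficient of level $y'$ of some $x_l$. The corresponding partial derivative is zero if $l\notin[a,b]$. If $l\in[a,b]$, then by \eqref{dereq} it is
\[
\bigl[t^{\,\nu(a,l-1)+\nu(l+1,b)+y-y'}\bigr]\bigl(\Delta_{a,l-1}\Delta_{l+1,b}\bigr).
\]
By Lemma \ref{ineqlem} this vanishes at $M$ when $y'>y$. When $y'=y$ it is nonzero for $l=b$ or for $l=a$, by \eqref{goodeq}; if $a=b$ it equals $1$.

Choose for each equation such a variable of its own level. The chosen variables are distinct. When the equations are ordered by level, the resulting $|I|\times|I|$ submatrix of the Jacobian at $M$ is triangular with nonzero diagonal.
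\end{proof}

\begin{proof}[Proof of Proposition \ref{tridiagprop}]
A fiber of $Y\to\mathcal G$ is defined by $|I|$ equations in $\mathcal X$, and $|I|\le q_1<N$. By Lemmas \ref{ineqlem} and \ref{fiberlem}(a), every nonempty fiber has pure codimension $|I|$. Hence $Y$ has pure codimension $|I|$ in $\mathcal T$.

Let $a<b$ with $\delta(a,b)>0$, and put $\varrho=r_a+\dots+r_{b-1}$. By Lemma \ref{nulem}(d) and \eqref{deltaeq},
\begin{equation}\label{rhoeq}
\nu(a,b-1)+\nu(a+1,b)=\varrho,\qquad \nu(a,b)+\nu(a+1,b-1)>\varrho .
\end{equation}
We divide $\mathcal G$ according to the value of $\omega=\sum_j(\ord f_{j,j+1}+\ord f_{j+1,j})$.

{\bf Case 1: $\omega=0$.} Then $p_a\cdots p_{b-1}$ has order $\varrho$. By \eqref{DJeq}, \eqref{rhoeq} and Lemma \ref{ineqlem}, so does $\Delta_{a,b-1}\Delta_{a+1,b}$ at every point of the fiber. Both alternatives in \eqref{goodeq} hold, and the whole fiber is regular.

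{\bf Case 2: $\omega=1$.} This part of $\mathcal G$ has codimension one. Apply Lemma \ref{fiberlem}(b), with $m=|I|$, to a component of a fiber. At a general point of the component,
\[
\ord\Delta_{a,b-1}+\ord\Delta_{a+1,b}\le\varrho+1.
\]
By \eqref{rhoeq} and Lemma \ref{ineqlem}, at most one alternative in \eqref{goodeq} fails. So the non-regular points have codimension at least one in each fiber.

{\bf Case 3: $\omega\ge2$.} This part of $\mathcal G$ has codimension two, so its preimage has codimension at least two in $Y$.

In each case the non-regular points have codimension at least two in $Y$.
\end{proof}

\subsection{Proof of the main theorem.}
\begin{proof}[Proof of Theorem \ref{mainthm}]
The bijection is given by Theorem \ref{boxthm}.

{\bf Parts (ii) and (iii).} Let $\widetilde Y\subseteq\tC$ be the zero set of $\cE_I$, and let $\Sigma\subseteq\widetilde Y$ be the closed subset where the Jacobian has rank less than $|I|$. Both are cones, so each of their components passes through the origin. Intersecting with $\mathcal T$ therefore lowers their dimensions by at most the codimension of $\mathcal T$. Now $\widetilde Y\cap\mathcal T=Y$, and $\Sigma\cap\mathcal T$ consists of non-regular points. By Proposition \ref{tridiagprop}, $\widetilde Y$ has pure codimension $|I|$ in $\tC$, and $\Sigma$ has codimension at least two in $\widetilde Y$.

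The ring $\kk[\tC]/(\cE_I)$ is thus a complete intersection that is regular in codimension one. By Serre's criterion it is normal, hence a finite product of domains. It is graded with degree zero part $\kk$, so it has no nontrivial idempotent and is a domain.

By Proposition \ref{minorprop}, the irreducible variety $\widetilde Y$ contains $U_I$, which has the same dimension. With Theorem \ref{boxthm} this gives
\begin{equation}\label{keyeq}
\widetilde Y=\overline{U_I}=\pi^{-1}(\fZ_I)=\fZ_I\times\ker\pi .
\end{equation}
So $\fZ_I$ is irreducible and normal, of codimension $|I|$ in $\cC_B$, and the prime ideal $(\cE_I)$ of $\kk[\tC]$ is the extension of the ideal of $\fZ_I$ in $\kk[\cC_B]$. Setting the coordinates of $\ker\pi$ equal to zero shows that $\cE_I|_{\cC_B}$ generates the ideal of $\fZ_I$.

By Lemma \ref{nulem}(c), the ideal of $\fZ_I$ in $\kk[\cN_B]$ is then a prime of height $|I|-k$ generated by the remaining $|I|-k$ forms. These are therefore minimal generators. A minimal homogeneous generator of a prime ideal is irreducible, since otherwise one of its proper factors would lie in the ideal.

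{\bf Part (i).} The inequalities $\ord\Delta_{a,b}\ge\nu_I(a,b)$ are closed conditions and hold on $U_I$. They imply the vanishing of $\cE_I$. By \eqref{keyeq} they define $\overline{U_I}$ in $\tC$, and hence $\fZ_I$ in $\cC_B$.

{\bf Part (iv).} If $\nu_J\ge\nu_I$, then $\fZ_J\subseteq\fZ_I$ by (i). Conversely, if $\fZ_J\subseteq\fZ_I$, then $U_J\subseteq\overline{U_I}$. By Proposition \ref{minorprop} some point of $U_J$ has $\ord\Delta_{a,b}=\nu_J(a,b)$ for all $a\le b$, so $\nu_J\ge\nu_I$.

{\bf Arbitrary infinite fields.} Let $\kk$ be infinite, with algebraic closure $\overline\kk$. Jordan types do not change under field extension. Nilpotent cones are unirational over $\kk$, so the $\kk$-points of $\cN_{J_P}$ are dense and $\fQ(P)$ is the same over $\kk$ and over $\overline\kk$. By Lemma \ref{celllem}(a) the $\kk$-points of $U_I$ are dense as well. So the matrices of Jordan type $P_I$ with entries in $\kk$ are dense in the locus over $\overline\kk$. Their ideal in $\kk[\cC_B]$ is the contraction of $(\cE_I)\overline\kk[\cC_B]$, which is $(\cE_I)$. All the assertions over $\kk$ follow.
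\end{proof}

\section{Degrees and singularities.}\label{singsec}
\begin{corollary}
The cone $\fZ_I$ has degree $\prod_{a\le b}(b-a+1)^{\delta_I(a,b)}$. It is smooth if and only if it is a linear space, and this happens if and only if $i_j+i_{j+1}\le r_j$ for all $j<k$.
\end{corollary}
\begin{proof}
The degree is given by Theorem \ref{mainthm}(ii) and B\'ezout's theorem. A cone is smooth exactly when it is linear, that is, of degree one. Note that $h_{j+1}-h_j=i_j+i_{j+1}-r_j$. If all these differences are nonpositive, then $\delta(a,b)=0$ for $a<b$ by Lemma \ref{nulem}(b). Suppose instead that $h_b>h_{b-1}$ for some $b\ge2$. As $h_0>h_{b-1}$, there is a largest $a<b$ with $h_{a-1}>h_{b-1}$, and then $\delta(a,b)>0$.
\end{proof}

For the far corner $I=(s_1,\dots,s_k)$ of the box we have $v_j=1$ for $j\ge2$, and $\delta(1,b)=s_b-1$ for $b\ge2$. So an equation of degree $k$ is needed as soon as $q_k\ge2$.

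Finally, normality in Theorem \ref{mainthm} cannot be strengthened to rationality of the singularities. We use a theorem of M.~Musta\c{t}\u{a} \cite[Theorem 0.1]{Mu}: over an algebraically closed field of characteristic zero, a local complete intersection variety has rational singularities if and only if all its jet schemes are irreducible.

\begin{proposition}
Let $\kk=\mathbb C$, $Q=(21,14,7)$ and $I=(1,6,7)$. Then $\fZ_I$ does not have rational singularities.
\end{proposition}
\begin{proof}
Here $(v_1,v_2,v_3)=(21,6,1)$ and $\nu(1,3)=14$. The nonzero values of $\delta$ are $\delta(1,1)=\delta(3,3)=1$ and $\delta(2,2)=\delta(1,3)=6$. The linear equations say that $M_{11}=t\xi_1$, $M_{22}=t^6\xi_2$ and $M_{33}=t\xi_3$ for polynomials $\xi_j$. Then
\[
\det M\equiv t^8\Phi\pmod{t^{14}},\qquad \Phi=\xi_1\xi_2\xi_3-\xi_3f_{12}f_{21}-\xi_1f_{23}f_{32}.
\]
Each of the seven arguments of $\Phi$ has at least six free coefficients. So $\fZ_I$ is the product of an affine space and the subscheme $H$ of $(\mathbb C[t]/(t^6))^7$ defined by $\Phi=0$. By Theorem \ref{mainthm}, $H$ is a normal complete intersection of codimension $6$.

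The scheme $H_5$ of $5$-jets of $H$ is defined by $\Phi=0$ in $(\mathbb C[s,t]/(s^6,t^6))^7$, which amounts to $36$ equations. The jets over the smooth locus of $H$ form a nonempty open subset of $H_5$, of codimension $36$ in this affine space.

Consider the jets whose seven coordinates all lie in $(s,t)^2$. They form a nonempty proper closed subset of $H_5$. Lying in $(s,t)^2$ imposes $7\cdot3=21$ linear conditions. It forces $\Phi\in(s,t)^6$, so only $36-21=15$ of the equations remain. This subset therefore has codimension at most $36$, and $H_5$ is reducible. By Musta\c{t}\u{a}'s theorem neither $H$ nor $\fZ_I$ has rational singularities.
\end{proof}

\end{document}
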